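# Dynamical TAP equations for Ising spin glasses on polynomial time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dynamical TAP equations for a single sample of the kinetic Sherrington–Kirkpatrick model over times that grow as a power of the number $N$ of spins. The result covers synchronous and asynchronous updates, every positive temperature and every degree of symmetry of the Gaussian couplings. It holds simultaneously for all initial configurations and for time-dependent fields. The trajectories are divided into a subexponential number of dynamical states. Outside a set of states of vanishing weight, the site magnetizations, the correlation and the response obey closed equations with memory, up to an error that is a negative power of $N$. In the class of models treated, the division into states cannot be omitted: without it the equations can fail at times of order $\log N$.

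## 1. Introduction

TAP equations [1] relate the magnetizations of one sample of a spin glass to its couplings. Following work on the spherical model [2] and on stationary states [3], Roudi and Hertz [4] derived time-dependent TAP equations for Ising spins by expanding a generating functional to second order in the couplings. For synchronous updates these read

$$m_i(t+1)=\tanh\Big[h_i(t)+\sum_jJ_{ij}m_j(t)-m_i(t+1)\sum_jJ_{ij}^2\big(1-m_j(t)^2\big)\Big].\tag{1}$$

Mézard and Sakellariou [5] found the large-$N$ equations at arbitrary coupling strength for fully asymmetric couplings. For general symmetry, Bachschmid-Romano, Battistin, Opper and Roudi [6] used an extended Plefka expansion to obtain equations with memory. These are a single-sample version of the effective process of Eissfeller and Opper [7]; see [8] for a recent cavity treatment of Glauber dynamics. These derivations are not proofs.

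Rigorous mean-field limits are known for Langevin dynamics [9], for asymmetric Glauber dynamics [10] and for block and synchronous updates of the symmetric model [11]. Arnese and Hu [12] obtained quantitative quenched estimates for asymmetric Langevin dynamics. In these results the time interval is fixed as $N\to\infty$, and the initial condition is independent of the couplings. Long times are listed as an open direction in [12]. The usual obstacle is that a comparison with a limiting solution loses a factor that is at least exponential in time.

The aim of this paper is to pass this obstacle with no assumption of high temperature, stability or mixing. The form of our equations is that of [6, 7]. What is new is the theorem that they hold for a time $N^c$, from every configuration, inside dynamical states specified by $o(N)$ bits.

Two ideas are taken from equilibrium theory. One is the use of many nearly orthogonal replicas, due to Subag [13] and extended to Ising spins in [14]; see also [15] for TAP equations in equilibrium pure states. The other is that a small amount of conditioning removes correlations [16, 17].

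Section 2 defines the dynamics. Section 3 states the equations and the theorem and outlines the proof. Section 4 examines weak coupling, short times and the need for states. The details of the proof are in the Appendices.

## 2. Dynamical model

There are $N$ spins $s_i=\pm1$. The temperature is absorbed into the local fields $\theta_i=h_i+\sum_jJ_{ij}s_j$, and $p(s|\theta)=e^{s\theta}/(2\cosh\theta)$. The couplings are

$$J=G+A,\qquad G=\frac g{\sqrt N}V,\qquad V=W\cos\psi+W^{\top}\sin\psi,\tag{2}$$

where $W$ has independent standard Gaussian entries and $g\ge0$. The correlation between $G_{ij}$ and $G_{ji}$ is $\eta=\sin2\psi\in[-1,1]$.

The matrix $A$ is arbitrary, subject to a bound $\|A\|_F\le B$ on its Frobenius norm. It can remove the diagonal of $G$ or add a ferromagnetic bias. The external fields satisfy $|h_i|\le N$. The initial configuration $s(0)$, the fields and $A$ may all depend on $G$. Constants $C,c>0$ depend only on $g$ and $B$, and $N$ is assumed large.

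We consider two dynamics, each over a duration of at most $L/8$.

1. **Synchronous dynamics.** For $t=0,\dots,T-1$, the spins $s_i(t+1)$ are drawn independently from $p(\cdot|\theta_i(t))$. We take $L=N^{1/60}$ and $T\le L/8$, and put $\varepsilon=1$ and $r_i(t)=1$.

2. **Asynchronous dynamics.** Each spin is redrawn from $p(\cdot|\theta_i)$ at the rings of its own Poisson clock of rate one. We take $L=N^{1/130}$ and assume that $h_i$ is $L$-Lipschitz in time. The process runs in continuous time. We observe it on a grid of spacing $\Delta=L^{-14}$, with $T\Delta\le L/8$, and write $s_i(t)$, $h_i(t)$, $\theta_i(t)$ for the values at time $t\Delta$. We set $r_i(t)=1$ if clock $i$ rings between grid times $t$ and $t+1$, and $r_i(t)=0$ otherwise. Here $\varepsilon=1-e^{-\Delta}$.

The *history* of site $i$ is $x_i=(s_i(0),(r_i(t),s_i(t+1))_{t<T})$. Let $P$ be the law of all the histories for the given couplings. Define

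$$\xi_i(t)=r_i(t)\,[s_i(t+1)-\tanh\theta_i(t)].\tag{3}$$

We also need the following discrete process, which we call a *refresh chain*. At each step, each site is refreshed ($r_i(t)=1$) independently with probability $\varepsilon$. A refreshed spin is drawn from $p(\cdot|\theta_i(t))$, where the fields are given functions of the past. The other spins keep their values. A history then has probability

$$\pi(x)\exp\sum_{i,t}r_i(t)\log p\big(s_i(t+1)|\theta_i(t)\big),\tag{4}$$

where $\pi$ does not depend on the fields. The derivative of the exponent with respect to $\theta_i(t)$ is $\xi_i(t)$.

Let $P_0$ be the refresh chain with fields $h+Js$. For synchronous dynamics $P=P_0$. Appendix C shows that for asynchronous dynamics, when $\|G\|_{\rm op}\le4g$, the relative entropy obeys

$$\mathrm{KL}(P|P_0)\le CNL^{-13}.\tag{5}$$

## 3. The dynamical equations and outline of their proof

### 3.1. The equations

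Let $\mu$ be a law on histories, with average $\langle\cdot\rangle$. Put $m_i(t)=\langle s_i(t)\rangle$ and $\delta s=s-m$. For $t,t'<T$ define

$$D(t,t')=\frac1N\langle\delta s(t)\cdot\delta s(t')\rangle,\qquad R(t,t')=\frac{\mathbf 1_{t'<t}}N\langle\delta s(t)\cdot\xi(t')\rangle,\tag{6}$$

and $b_i(t)=h_i(t)+\sum_jJ_{ij}m_j(t)$. For $\mu=P_0$, Eq. (4) shows that $R$ is the site-averaged response $N^{-1}\sum_i\partial m_i(t)/\partial h_i(t')$.

The *effective spin* at site $i$ is a one-site refresh chain $\sigma$, started at $s_i(0)$, with field

$$\vartheta_i(t)=b_i(t)+\phi(t)+\eta g^2\sum_{t'<t}R(t,t')\,[\sigma(t')-m_i(t')].\tag{7}$$

Here $\phi$ is an independent centred Gaussian process with covariance $g^2D$. We write $E_i$ for the average over this process. The dynamical TAP equations are

$$m_i(t)=E_i\sigma(t),\tag{8a}$$

$$D(t,t')=\frac1N\sum_i\mathrm{Cov}_i\big(\sigma(t),\sigma(t')\big),\tag{8b}$$

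$$R(t,t')=\frac1N\sum_i\frac{\partial E_i\sigma(t)}{\partial b_i(t')}=\frac1N\sum_iE_i[\sigma(t)\xi(t')]\qquad(t'<t).\tag{8c}$$

In (8c), $\xi$ is (3) evaluated for the effective spin. The right-hand side of (8a) satisfies

$$E_i\sigma(t+1)-E_i\sigma(t)=\varepsilon\,[E_i\tanh\vartheta_i(t)-E_i\sigma(t)].$$

Thus (8a) is $m_i(t+1)=E_i\tanh\vartheta_i(t)$ for synchronous updates. For asynchronous updates it is the grid form of $m_i+\dot m_i=E_i\tanh\vartheta_i$.

**Theorem.** *Fix $g$, $\eta$, $B$ and either dynamics. With probability at least $1-e^{-cN}$ over $G$, the following holds for all $s(0)$, $h$ and $A$ as in Section 2. The histories can be partitioned into at most $\exp(NL^{-13})\le\exp(N^{9/10})$ cells $\omega$. Apart from cells of total probability at most $C/L$, every state $\mu=P(\cdot|\omega)$ satisfies*

$$\frac1N\sum_i\max_{t\le T}\big|m_i(t)-E_i\sigma(t)\big|\le\frac C{L^2},\tag{9a}$$

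$$\max_{t,t'<T}\Big|D(t,t')-\frac1N\sum_i\mathrm{Cov}_i\big(\sigma(t),\sigma(t')\big)\Big|\le\frac C{L^2},\tag{9b}$$

$$\max_{t<T}\sum_{t'<t}\Big|R(t,t')-\frac1N\sum_iE_i[\sigma(t)\xi(t')]\Big|\le\frac CL.\tag{9c}$$

The exceptional set of couplings does not depend on $s(0)$ or $h$. By the Markov property, the theorem therefore applies to every window of duration $L/8$, conditionally on the configuration at its start. The window may lie in the aging regime, at exponentially late times or in a non-equilibrium steady state.

### 3.2. Outline of the proof

Put $\ell=1$ for synchronous and $\ell=15$ for asynchronous dynamics. In both cases $T\le L^\ell$, $\varepsilon T\le L/8$ and $N=L^{5\ell+55}$. Let $\rho=L^{-2\ell-20}$.

Take a law $\mu$ on histories starting at $s(0)$, with mean $m$, and any array $b$. Let $Q$ be the refresh chain started at $s(0)$ with fields

$$\theta_i(t)=b_i(t)+\sum_jG_{ij}\,\delta s_j(t).\tag{10}$$

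In this subsection and in Appendix A, $\xi$ and $R$ are computed with these fields. We call $\mu$ *pure for $b$* if:

- **(P1)** Under $\mu$, no site is refreshed more than $L$ times.
- **(P2)** $\mathrm{KL}(\mu|Q)\le NL^{-12}$.
- **(P3)** For independent samples $1,2$ of $\mu$, the overlaps $\delta s^1(t)\cdot\delta s^a(t')/N$ and $\delta s^1(t)\cdot\xi^a(t')/N$ have variance at most $\rho^2$, for $a=1,2$ and all $t,t'<T$.

Fix in advance a class $\mathcal F$ of at most $N^T$ smooth observables $F(x,\theta)$ of one site's history and fields. We assume that $\mathcal F=-\mathcal F$ and

$$|F|\le1,\qquad|\partial_{\theta(t)}F|\le r(t),\qquad|\partial_{\theta(t)}\partial_{\theta(t')}F|\le r(t)r(t').\tag{11}$$

For the effective spin, $F$ is evaluated at the fields (7).

**Proposition.** *With probability at least $1-e^{-cN}$ over $G$, we have $\|G\|_{\rm op}\le4g$ and the following holds. For all $s(0)$, all $b$ with $|b_i(t)|\le N^2$, and all $\mu$ that are pure for $b$,*

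$$\frac1N\sum_i\max_{F\in\mathcal F}\big|\langle F(x_i,\theta_i)\rangle-E_iF\big|\le CL^{-2}.\tag{12}$$

To prove this we draw $K$ replicas from $\mu$. By (P3) their fluctuations are nearly orthogonal. We show that the disorder-averaged probability of such a family of histories is bounded by that of $NK$ independent effective spins, up to a factor $e^{o(NK)}$. A violation of (12) is then a large deviation of speed $NK$.

Listing all choices of $s(0)$, $b$, $m$, $D$ and $R$ to high precision takes only $O(NT\log N)$ bits. For large $K$ we can therefore exclude a violation for all of them at once. Condition (P2) transfers the conclusion from $Q$ to $\mu$. Appendix A gives this argument, and Appendix B splits $P$ into pure states and deduces the theorem.

## 4. Weak coupling, short times and long times

### 4.1. Weak coupling

For synchronous updates with $\eta=0$, Eq. (8a) is the equation of [5]:

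$$m_i(t+1)=E\tanh\big(b_i(t)+\sqrt v\,z\big),\qquad v=\frac{g^2}N\sum_j\big(1-m_j(t)^2\big),$$

where $z$ is standard Gaussian. With $f=\tanh b_i(t)$, its expansion is

$$f-vf(1-f^2)+v^2f(1-f^2)(2-3f^2)+O(v^3).$$

Solving (1), with the Onsager sum replaced by $v$, gives the same expression with $1-2f^2$ in place of $2-3f^2$. The two equations agree at order $g^2$ and differ at order $g^4$.

For $\eta\ne0$, the memory term in (7) has mean zero on a solution of (8). At fixed $T$ it first affects the magnetization at order $g^4$. This accounts for the absence of $J_{ij}J_{ji}$ from (1), which was noted in [3, 4].

### 4.2. Short times

Equations (8) are causal, so they have a unique exact solution $(m^*,D^*,R^*)$, built step by step. For short times, all the states in the theorem stay close to it.

**Corollary.** *For synchronous dynamics, on the event of the theorem and for $T\le c\log N/\log\log N$, the unconditioned magnetizations satisfy*

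$$\max_{t\le T}\frac1N\sum_i\big(E_Ps_i(t)-m_i^*(t)\big)^2\le CN^{-1/60}.$$

*Proof.* Take a state that obeys (9). Let $e(t)$ be the largest of $N^{-1/2}|m-m^*|$, $|D-D^*|$ and $|R-R^*|$ over times up to $t$. Then $e(0)=0$.

The right-hand sides of (8) up to time $t+1$ involve only data up to time $t$. The sensitivity bound (A.1) below, the bound $\|J\|_{\rm op}\le4g+B$ and (9) give

$$e(t+1)\le CT^3e(t)+C/L.$$

Hence $e(T)\le L^{-1/2}$ if $c$ is small. Averaging over the states proves the claim. ∎

### 4.3. Long times

A single state does not suffice in general. Take synchronous dynamics with $g=0$, $h=0$ and $J_{ij}=8/N$. Let $M(t)=N^{-1}\sum_is_i(t)$, with $N$ even and $M(0)=0$, and take $\mu=P$.

By symmetry, $m(t)=0$ for $t\ge1$, and $b=0$. The right-hand side of (8b) therefore vanishes for $t\ne t'$. On the other hand,

$$D(t+1,t)=\langle M(t)\tanh8M(t)\rangle.$$

Put $y_1=2/\sqrt N$ and $y_{t+1}=\min(2y_t,1/4)$. By the central limit theorem, $P(M(1)\ge y_1)\ge c$. Since $\tanh8y\ge3y$ on $[0,1/4]$, Hoeffding's inequality gives

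$$P\big(M(t+1)<y_{t+1}\,\big|\,s(t)\big)\le e^{-Ny_t^2/2}\qquad\text{whenever }M(t)\ge y_t.$$

These bounds sum to less than $1/2$ over $t\le T$. Thus $M(t)\ge1/4$ with probability at least $c/2$ once $t\ge\log_2N$. From then on $D(t+1,t)$ is bounded away from zero, and (8b) fails.

## 5. Discussion

We have shown that, over polynomially long windows, the dynamics of a single sample is a mixture of approximate solutions of the dynamical TAP equations. No exponential loss occurs because the proof never compares two solutions. It tests the equations on each state's own magnetizations and order parameters. Whether nearby solutions separate is a distinct question, and Section 4.3 shows that they can.

There are three limitations. The exponents $1/60$ and $1/130$ have not been optimized, and the bounds are of asymptotic interest only. The proof uses the Gaussian law of $G$. Finally, our example uses a ferromagnetic bias, and we do not know whether one state suffices at low temperature when $A=0$. The Proposition reduces that question to the self-averaging property (P3).

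## Appendix A. TAP equations for a pure state

### A.1. Preliminaries

We use three standard facts. Let $\gamma$ denote the standard Gaussian measure.

**(a) Variational principle.** We have $\log E_Qe^f\ge E_\mu f-\mathrm{KL}(\mu|Q)$, with equality for $\mu\propto e^fQ$. Consequently, for any event $\mathcal E$,

$$\mu(\mathcal E)\le\frac{\mathrm{KL}(\mu|Q)+\log2}{\log(1/Q(\mathcal E))}.$$

**(b) Log-concave concentration** [18, Chapters 4 and 5]. Let $\nu\propto e^{\mathcal L}\gamma$ with $\mathcal L$ concave, and let $f$ be 1-Lipschitz. Then $\mathrm{Var}_\nu f\le1$ and $\nu(f-E_\nu f\ge u)\le e^{-u^2/2}$.

**(c) Gaussian interpolation.** If $\phi$ is centred Gaussian with covariance $\Sigma_u$, then $\frac d{du}Ef(\phi)=\frac12\mathrm{Tr}(\dot\Sigma_uE\nabla^2f)$.

We also need a sensitivity bound. Suppose that $F$ and its first two field derivatives are bounded by a constant, that $|m_i(t)|\le1$, and that the entries of $R$ are at most 5 in absolute value. If every entry of $b_i,m_i,D,R$ changes by at most $e$, then

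$$|\text{change in }E_iF|\le CT^2e.\tag{A.1}$$

To see this, write $E_iF$ using (4) and differentiate along the segment between the two choices. Each $\vartheta_i(t)$ moves by at most $CTe$, and each field derivative inserts a bounded factor. The change in $D$ is handled by (c).

Set $K=\lceil L^{\ell+13}\rceil$, $n=KT$ and $H=NKL^{-12}$. Then

$$LT\le KL^{-12},\qquad n\rho\le2L^{-7},\qquad n^2\le H,\qquad n\le2N^{1/3}.\tag{A.2}$$

### A.2. An estimate averaged over the couplings

A *parameter set* is a choice, independent of $G$, of:

- $s(0)$ and arrays $b$ and $m$, with $|m_i(t)|\le1$;
- a positive semidefinite $D$ with entries at most 2 in absolute value;
- a strictly lower triangular $R$ with entries at most 5 in absolute value;
- observables $F_1,\dots,F_N\in\mathcal F$.

It defines the chain $Q$ through (10) and the effective spins through (7).

Let $\mathbf x$ consist of $K$ replicas of the histories. Index replica and time by $\alpha=(a,t)$, with $t<T$. Define the $N\times n$ matrices

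$$Y_{i\alpha}=s_i^a(t)-m_i(t),\qquad\Theta=GY,\qquad\Xi_{i\alpha}=\xi_i^a(t).$$

Put

$$\hat D=\frac{Y^\top Y}N,\qquad X=\frac{\Xi Y^\top}{\sqrt N},\qquad\mathbf D=I_K\otimes D,\qquad\mathbf R=I_K\otimes R.$$

Let $\mathcal N_i$ be the set of $\alpha$ at which site $i$ is refreshed. For an $N\times n$ matrix, $|\cdot|_1$ and $|\cdot|_2$ denote the $\ell^1$ and $\ell^2$ norms of the entries $(i,\alpha)$ with $\alpha\in\mathcal N_i$.

By (4), $Q^{\otimes K}(\mathbf x)=\pi(\mathbf x)e^{\mathcal L(\Theta)}$. The function $\mathcal L$ is concave and $\nabla\mathcal L=\Xi$. Its Hessian is diagonal, with entries in $[-1,0]$. Write

$$\Phi(\Theta)=\sum_{i,a}F_i(x_i^a,b_i+\Theta_i^a),\qquad\Phi_*=K\sum_iE_iF_i.$$

We call $(G,\mathbf x)$ *regular* if:

- **(R1)** Each site has at most $L$ refreshes in each replica, and $\|\hat D-\mathbf D\|_F\le L^{-6}$.
- **(R2)** Both $|\mathrm{Tr}X^2|$ and $|X^\top Y/\sqrt N-Y\mathbf R^\top|_1$ are at most $NKL^{-4}$.

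**Lemma.** *There is a constant $C_1$ such that, for every parameter set, the event*

$$\mathcal B=\{(G,\mathbf x)\text{ is regular and }\Phi-\Phi_*\ge C_1NKL^{-2}\}$$

*satisfies $E_GQ^{\otimes K}(\mathcal B)\le3e^{-10H}$.*

*Proof.* Fix $\mathbf x$ satisfying (R1), a condition that does not involve $G$. Let $\bar Q(\mathbf x)=E_GQ^{\otimes K}(\mathbf x)$. Given $\mathbf x$, the law of $W$ is $\nu\propto e^{\mathcal L(GY)}\gamma$, to which (b) applies. A bar on a function of $W$ denotes its $\nu$-average. Let $\Pi$ be the orthogonal projection onto the column space of $Y$, and let $\Pi^\perp=I-\Pi$.

*Step 1: concentration given the histories.* The restriction of $\mathbf D$ to $\mathcal N_i$ has diagonal blocks of size at most $L$. By (R1), the restriction of $\hat D$ to $\mathcal N_i$ therefore has operator norm at most $3L$. Applying this row by row gives, for every $N\times N$ matrix $U$,

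$$|UY|_2\le\sqrt{3NL}\,\|U\|_F,\qquad|UY|_1\le\sqrt{NKL}\,|UY|_2.\tag{A.3}$$

By duality, $\|ZY^\top\|_F\le\sqrt{3NL}\,|Z|_2$ for every $Z$ supported on the refreshed entries. Hence $\|X\|_F\le CL\sqrt{NK}$. It also follows that, as functions of $W$, $X$ is $CL$-Lipschitz and $\Phi$ is $CL\sqrt{NK}$-Lipschitz.

Since $X=X\Pi$, the matrix $\Pi X$ lies in a fixed space of dimension at most $n^2$. The variance bound in (b) gives $E_\nu\|\Pi(X-\bar X)\|_F\le CLn$. Now use the tail bound with $u^2=20H$, together with $n^2\le H$. Outside a set of $\nu$-measure $2e^{-10H}$,

$$\|\Pi(X-\bar X)\|_F\le C\sqrt{NK}\,L^{-5},\qquad\Phi-\bar\Phi\le CNKL^{-5}.\tag{A.4}$$

We have $\mathrm{Tr}X^2=\mathrm{Tr}(\Pi X)^2$ and $X^\top Y=(\Pi X)^\top Y$, and the same holds for $\bar X$. So (R2), (A.3) and (A.4) imply

$$|\mathrm{Tr}\bar X^2|+\big|\bar X^\top Y/\sqrt N-Y\mathbf R^\top\big|_1\le CNKL^{-4}.\tag{A.5}$$

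Call $\mathbf x$ *good* if it satisfies (R1) and (A.5). It remains to bound the $\bar Q$-probability of the good histories for which $\bar\Phi-\Phi_*$ is large.

*Step 2: replacing the couplings by independent ones.* Let $\mathbf x$ be good. Gaussian integration by parts gives

$$\bar W=g(\bar X\cos\psi+\bar X^\top\sin\psi),\qquad\bar V=g(\bar X+\eta\bar X^\top).$$

Let $\nu_0$ be the law of $W-\bar W$. Then

$$\mathrm{KL}(\nu|\gamma)=\mathrm{KL}(\nu_0|\gamma)+\tfrac12g^2\big(\|\bar X\|_F^2+\eta\,\mathrm{Tr}\bar X^2\big).$$

Take $W\sim\nu$ and an independent $W''\sim\gamma$. Let $\nu'$ be the law of

$$W'=g\bar X+\Pi^\perp(V-\bar V)\Pi+\big(W''-\Pi^\perp W''\Pi\big).$$

Under $\gamma$, the blocks $\Pi^\perp W\Pi$ and $\Pi^\perp W^\top\Pi$ are independent. Hence $\Pi^\perp V\Pi$ is a standard Gaussian block under $\gamma$. The centred matrix $W'-g\bar X$ is thus the image of $(W-\bar W,W'')$ under a linear map that sends $\gamma\otimes\gamma$ to $\gamma$.

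Relative entropy does not increase under maps, and adding the mean $g\bar X$ costs $\frac12g^2\|\bar X\|_F^2$. Therefore

$$\mathrm{KL}(\nu'|\gamma)\le\mathrm{KL}(\nu|\gamma)-\tfrac12\eta g^2\,\mathrm{Tr}\bar X^2.\tag{A.6}$$

Define $\Theta'(W')=gW'Y/\sqrt N+\eta g^2Y\mathbf R^\top$. Substitution gives

$$\Theta-\Theta'=\eta g^2\Big(\frac{\bar X^\top Y}{\sqrt N}-Y\mathbf R^\top\Big)+\frac g{\sqrt N}\,\Pi(V-\bar V-W'')\Pi\,Y.$$

By (b), $E\|\Pi(V-\bar V-W'')\Pi\|_F^2\le3n^2$. Using (A.2), (A.3) and (A.5), we obtain

$$E|\Theta-\Theta'|_1\le CNKL^{-4}+CLn\sqrt{NK}\le CNKL^{-4}.$$

The function $\Lambda=\mathcal L+L^{-2}\Phi$ is 3-Lipschitz for $|\cdot|_1$. Apply (a) with the trial law $\nu'$, and then use (A.5), (A.6) and the equality case of (a) for $\nu$:

$$\begin{aligned}\log E_{W'\sim\gamma}\,e^{\Lambda(\Theta')}&\ge\bar{\mathcal L}+L^{-2}\bar\Phi-\mathrm{KL}(\nu|\gamma)-CNKL^{-4}\\&=\log E_Ge^{\mathcal L(GY)}+L^{-2}\bar\Phi-CNKL^{-4}.\end{aligned}\tag{A.7}$$

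*Step 3: decoupling the replicas.* On the left of (A.7), the rows of $gW'Y/\sqrt N$ are independent centred Gaussians with covariance $g^2\hat D$. Moreover $\Lambda=\sum_i\Lambda_i$, where $\Lambda_i$ depends only on row $i$. By (11),

$$|\nabla\Lambda_i|^2\le9KL,\qquad\|\nabla^2\Lambda_i\|_F\le2L\sqrt K.$$

Apply (c) to $e^{\Lambda_i}$. Replacing $\hat D$ by $\mathbf D$ changes $\log Ee^{\Lambda_i}$ by at most $CKL\|\hat D-\mathbf D\|_F\le CKL^{-5}$. For good $\mathbf x$ it follows that

$$\bar Q(\mathbf x)\,e^{L^{-2}\bar\Phi}\le e^{CNKL^{-4}}\,\pi(\mathbf x)\,E\exp\Lambda\big(\boldsymbol\phi+\eta g^2Y\mathbf R^\top\big),$$

where the rows of $\boldsymbol\phi$ are independent centred Gaussians with covariance $g^2\mathbf D$.

Sum the right-hand side over all $\mathbf x$. Since $R$ is strictly causal, the sum is an expectation over $NK$ independent effective spins. By Hoeffding's lemma,

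$$\sum_{\mathbf x\text{ good}}\bar Q(\mathbf x)\,e^{L^{-2}\bar\Phi}\le e^{CNKL^{-4}}\prod_i\big(E_ie^{L^{-2}F_i}\big)^K\le e^{L^{-2}\Phi_*+CNKL^{-4}}.$$

By Markov's inequality, the good histories with $\bar\Phi-\Phi_*\ge C'NKL^{-2}$ have $\bar Q$-probability at most $e^{-10H}$ when $C'$ is large. Together with (A.4), this proves the lemma. ∎

### A.3. Proof of the Proposition

*The event for $G$.* Consider the parameter sets with $|b_i(t)|\le N^2$ whose real entries all lie in $N^{-3}\mathbb Z$. By (A.2), their number is at most $e^{CNT\log N}\le e^H$. The Lemma and Markov's inequality show that, with probability at least $1-3e^{-H}$,

$$Q^{\otimes K}(\mathcal B)\le e^{-8H}\quad\text{for all these parameter sets.}\tag{A.8}$$

The standard bound $\mathrm{Prob}(\|W\|_{\rm op}>\frac52\sqrt N)\le e^{-N/8}$ lets us also assume $\|G\|_{\rm op}\le4g$.

Fix such a $G$ and a pure $\mu$. For each site, choose $F_i$ to maximize $\langle F\rangle-E_iF$.

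*Approximate causality.* Let $R^\circ(t,t')=\langle\delta s(t)\cdot\xi(t')\rangle/N$ for all $t,t'<T$, so that $R$ is its strictly lower triangular part. Fix $t$ and put

$$S=\sum_{t'\ge t}\mathrm{sign}\big(R^\circ(t,t')\big)\sum_j\delta s_j(t)\,\xi_j(t').$$

Under $Q$, given the past at step $t'$, the terms with that $t'$ are independent and centred. They are bounded by 4 and have variance at most $4\varepsilon$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\log E_Qe^{\lambda S}\le4\lambda^2NL$ for $0\le\lambda\le1/4$. Fact (a) and (P2), with $\lambda=L^{-13/2}$, then give

$$\sum_{t'\ge t}|R^\circ(t,t')|\le5L^{-11/2}.\tag{A.9}$$

Next, $|R^\circ(t,t')|\le4w(t')$, where $w(t')=N^{-1}\sum_j\langle r_j(t')\rangle\le1$. By (P1), $\sum_{t'}w(t')\le L$. Hence

$$|\mathrm{Tr}(R^\circ)^2|\le2\sum_t4w(t)\sum_{t'\ge t}|R^\circ(t,t')|\le40L^{-9/2},\qquad\|R^\circ\|_F^2\le16LT.\tag{A.10}$$

*Replicas of $\mu$ are regular.* Draw $\mathbf x$ from $\mu^{\otimes K}$. Put $\hat R=Y^\top\Xi/N$ and $\Gamma=\hat R-I_K\otimes R^\circ$. By (P3),

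$$E\big(\|\hat D-\mathbf D\|_F^2+\|\Gamma\|_F^2\big)\le2n^2\rho^2\le8L^{-14}.$$

With probability $1-o(1)$, both norms are therefore at most $L^{-6}/2$. On this event $\|Y\|_{\rm op}^2\le2NT$.

We have the identities $\mathrm{Tr}X^2=N\,\mathrm{Tr}\hat R^2$ and $X^\top Y/\sqrt N=Y\hat R^\top$. With (A.2), (A.9) and (A.10), they give

$$|\mathrm{Tr}X^2|\le N\big(40KL^{-9/2}+8\sqrt{KLT}\,L^{-6}+L^{-12}\big)\le\tfrac12NKL^{-4},$$

$$|Y(\hat R-\mathbf R)^\top|_1\le10NKL^{-9/2}+\sqrt{NKL}\,\sqrt{2NT}\,L^{-6}\le\tfrac12NKL^{-4}.$$

Thus the norm bounds in (R1) and (R2) hold with a factor of two to spare. Chebyshev's inequality also gives, with probability $1-o(1)$,

$$\Phi\ge K\sum_i\langle F_i\rangle-NKL^{-2}.$$

*Rounding and conclusion.* Round $b,m,D,R$ to $N^{-3}\mathbb Z$. Add $TN^{-3}I$ to the rounded $D$ to keep it positive semidefinite. The fields (10) move by $O(N^{-5/2})$, so $\mathrm{KL}(\mu|Q)$ changes by at most 1.

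By (A.1) and (A.2), each of the following changes by at most $1/N$: $\hat D-\mathbf D$ in Frobenius norm, $\Phi/(NK)$, $\Phi_*/(NK)$, and the two quantities in (R2) divided by $NK$. Regularity is therefore preserved.

Suppose that the left-hand side of (12) exceeded $(C_1+2)L^{-2}$. The event $\mathcal B$ of the rounded parameter set would then have $\mu^{\otimes K}(\mathcal B)=1-o(1)$. But $\mathrm{KL}(\mu^{\otimes K}|Q^{\otimes K})\le2H$, so (a) and (A.8) give

$$\mu^{\otimes K}(\mathcal B)\le\frac{2H+\log2}{8H}<\frac13.$$

This contradiction proves the Proposition. ∎

## Appendix B. Decomposition into states and proof of the Theorem

Fix $G$ in the event of the Proposition, for the class $\mathcal F$ given in B.3. Here $\xi$ again uses the true fields, and $\xi^Q$ denotes its version for the fields (10). Let $\rho_0=\rho/(3+2B)$.

### B.1. Construction of the cells

First set aside the histories in which some site is refreshed more than $L$ times. Since $\varepsilon T\le L/8$, Chernoff's bound shows that their probability is at most $N(e/8)^L\le1/L$.

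Partition the remaining histories by the values of the $2T^2$ numbers $s(t)\cdot s(t')/N$ and $s(t)\cdot\xi(t')/N$, in bins of width $\rho_0$.

Next consider the vector $Z=N^{-1/2}(s(t),\xi(t))_{t<T}$, which satisfies $|Z|^2\le5T$. Call a cell *unfinished* if the conditional covariance of $Z$ has an eigenvalue above $\rho_0^2$. In one round, split each unfinished cell by the projection of $Z$ on a corresponding unit eigenvector, in bins of width $\rho_0$. Each split produces at most $N$ pieces.

After a split, the conditional variance in that direction is at most $\rho_0^2/4$. By the law of total variance, the average conditional variance does not increase in any other direction. A round therefore lowers $E\,\mathrm{Tr}\,\mathrm{Cov}(Z|\text{cell})$ by at least $\frac34\rho_0^2$ times the weight of the unfinished cells.

This expected trace starts below $5T$, and the unfinished weight never increases. After

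$$k=\lceil LT/\rho_0^2\rceil\le CL^{5\ell+41}$$

rounds, that weight is at most $7/L$. The logarithm of the number of cells is at most

$$(2T^2+k+1)\log N\le L^{5\ell+42}=NL^{-13}.$$

By (5),

$$\sum_\omega P(\omega)\,\mathrm{KL}\big(P(\cdot|\omega)\,|\,P_0\big)=\mathrm{KL}(P|P_0)-\sum_\omega P(\omega)\log P(\omega)\le CNL^{-13}.$$

Discard the histories set aside, the unfinished cells, and the cells whose relative entropy exceeds $\frac12NL^{-12}$. Their total probability is at most $C/L$.

### B.2. The remaining states are pure

Let $\mu$ be a remaining state, and put $b=h+Jm$. Then $|b_i(t)|\le N^2$, and (P1) holds by construction.

The true fields exceed the fields (10) by $A\,\delta s(t)$. Since the cell is finished,

$$\langle|A\,\delta s(t)|^2\rangle\le B^2N\rho_0^2.\tag{B.1}$$

The function $\log p(s|\cdot)$ is 2-Lipschitz. By (P1) and the Cauchy–Schwarz inequality,

$$\mathrm{KL}(\mu|Q)\le\mathrm{KL}(\mu|P_0)+2BN\rho_0\sqrt{LT}\le NL^{-12}.$$

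This is (P2).

For (P3), first consider overlaps between two different samples. Condition on the second sample and use the covariance bound on $s(t)$. This gives a standard deviation of at most $2\rho_0$.

For overlaps within one sample, expand $\delta s=s-m$. The quadratic terms lie in one bin. Each of the at most two linear terms has standard deviation at most $\rho_0$. The total standard deviation is thus at most $3\rho_0$. By (B.1), replacing $\xi$ by $\xi^Q$ adds at most $2B\rho_0$. This proves (P3).

The last estimate also shows that the two versions of $R$ differ by at most $\rho$ in each entry. By (A.1), passing from one to the other changes $E_iF$ by at most $CT^2\rho\le CL^{-20}$. This is negligible in (9).

### B.3. The three equations

Let $\mathcal F$ consist of the following observables and their negatives:

$$s(t),\qquad s(t)s(t'),\qquad\frac1{2L}\,s(t)\sum_{t'}\tau(t')\xi(t'),\qquad\frac1{2L}\sum_{t'}\tau(t')\xi(t'),$$

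where $\tau\in\{0,\pm1\}^T$. The last two are set to zero on histories with more than $L$ refreshes. This class satisfies (11) and has at most $N^T$ members.

The first two types of observable and (12) give (9a) and (9b).

For (9c), use $E_i\xi(t')=0$ and

$$R(t,t')=\frac1N\sum_i\big[\langle s_i(t)\xi_i(t')\rangle-m_i(t)\langle\xi_i(t')\rangle\big].$$

For a given $t$, let $\tau(t')$ be the sign of the difference in (9c) when $t'<t$, and zero otherwise. Applying (12) to the last two observables bounds the sum in (9c) by $4L\cdot CL^{-2}$. The truncation at $L$ refreshes has no effect under $\mu$. Under $E_i$ it contributes at most $4T(e/8)^L$. This completes the proof of the Theorem. ∎

## Appendix C. Asynchronous dynamics

It remains to prove (5). Let $u$ be continuous time, and let $[u]$ be the last grid time before $u$. Consider a second process with the same clock law, in which a spin that rings at time $u$ is redrawn using the field at time $[u]$. The last ring in each grid interval determines the next grid value. Hence the grid history of this process has law $P_0$.

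Since $(\log\cosh)''\le1$, the relative entropy of $p(\cdot|\theta)$ with respect to $p(\cdot|\theta')$ is at most $(\theta-\theta')^2/2$. Apply the chain rule over the rings, and then restrict to grid histories. This gives

$$\mathrm{KL}(P|P_0)\le\frac12\int_0^{T\Delta}E\,\big|\theta(u)-\theta([u])\big|^2\,du,$$

where the expectation is for the true dynamics.

Each clock rings between $[u]$ and $u$ with probability at most $\Delta$, so $E|s(u)-s([u])|^2\le4N\Delta$. The integrand is therefore at most

$$8(4g+B)^2N\Delta+2NL^2\Delta^2\le CN\Delta.$$

Since $T\Delta\le L/8$ and $\Delta=L^{-14}$, we obtain $\mathrm{KL}(P|P_0)\le CNL^{-13}$. ∎
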